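\documentclass[journal,onecolumn,draftclsnofoot]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Td}{\mathbb T}
\newcommand{\Rd}{\mathbb R}
\newcommand{\Zd}{\mathbb Z}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Jc}{\mathcal J}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Sc}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}

\title{Order-Optimal Compressive Fourier Sampling of Piecewise Smooth Images using Annihilating Filters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Annihilating filter-based low-rank interpolation recovers a one-dimensional signal with finite rate of innovation from nearly as few Fourier samples as the signal has parameters. Its main application, however, is to images, whose edges and intensities have no finite parametrization. We determine how many Fourier samples such images require. Consider functions of $d\ge2$ variables that are $C^s$ away from unknown, separated $C^s$ hypersurfaces, where $s>1$ is arbitrary. We construct an explicit set of $m$ frequencies and a noise-stable, polynomial-time decoder that recover every such function with $L^2$ error $O(m^{-s/(2(d-1))})$. No $m$ continuous measurements, linear or nonlinear, give a better order. The guarantee is deterministic and has no logarithmic factor, and it needs no condition on incoherence, non-vanishing curvature or minimum contrast. In the plane the rate is $m^{-s/2}$, whereas the best previous guarantee for compressive Fourier sampling of such images was $m^{-1+\varepsilon}$, for a subclass. The proof rests on an approximate annihilation relation of bounded order between parallel hyperplanes of the Fourier data.
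\end{abstract}

\section{Introduction}

Compressed sensing (CS) \cite{donoho06,crt06} aims to acquire a signal with about as many measurements as are needed to describe it. In magnetic resonance imaging (MRI) and related modalities, the measurements must be Fourier samples of a function on a continuous domain. In one dimension, a natural model for this problem is the class of signals with finite rate of innovation (FRI) \cite{vetterli02}. Building on Chen and Chi \cite{chen14}, Ye, Kim, Jin and Lee \cite{ye17} showed that the annihilating filter of an FRI signal makes a Hankel matrix of its weighted spectrum low-rank. They deduced that, under an incoherence condition, splines and piecewise polynomials can be recovered from random Fourier samples at a rate that is optimal up to logarithms.

The applications that motivated \cite{ye17} concern images, whose singularities are curves or surfaces. Annihilating filters have been extended to edges that are zero sets of trigonometric polynomials \cite{pan14,ongie16}. Ongie, Biswas and Jacob \cite{ongie18} proved a matrix completion guarantee for piecewise constant images with such edges, again under an incoherence condition. These models still have finitely many parameters, and the results do not identify the best accuracy that $m$ samples can give for a general image with edges.

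The standard nonparametric model consists of functions that are $C^s$ away from $C^s$ edges, often called cartoon images \cite{korostelev93,donoho01}. Its metric entropy sets the benchmark
\begin{equation}\label{eq:rate}
m^{-s/(2(d-1))}
\end{equation}
for the $L^2$ error of a description of length $m$. Encoders that see the whole image and adapt to its edges approach this rate \cite{lepennec05,surflets09}. Much less is known when the measurements are fixed in advance. For $d=s=2$, sparsity in curvelets \cite{candes04} leads to nearly optimal recovery from general linear measurements \cite{donoho06}. For Fourier measurements, the strongest result we know is due to Kutyniok and Lim \cite{kutyniok18}. Using random samples and shearlets, they come arbitrarily close to the optimal exponent for a subclass of the planar $C^2$ cartoons. The known approximation rates of these frames do not improve for $s>2$, and adaptive bases have been explored in CS mainly by experiment \cite{peyre10}. Even in one dimension, the wavelet-based guarantee of Adcock, Brugiapaglia and King-Roskamp \cite{adcock22} for Fourier sampling loses a logarithmic factor.

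A separate line of work reconstructs jumps algebraically from a full block of low frequencies. Eckhoff \cite{eckhoff95} split a univariate function into a singular and a smooth part. Batenkov \cite{batenkov15} obtained the optimal accuracy by applying Prony's method to decimated coefficients, and Levinov, Yomdin and Batenkov \cite{levinov25} treated bivariate functions with two smooth pieces slice by slice. We borrow the splitting, the decimation and the slicing from these papers. However, a cube of $m$ low frequencies cannot give an error of smaller order than $m^{-s/(2d)}$ (Remark~\ref{rem:lowpass}).

In this paper we prove that Fourier sampling attains the rate \eqref{eq:rate} exactly, for every $d\ge2$ and every $s>1$. The starting point is that one hyperplane of the Fourier data gives one Fourier coefficient of all parallel one-dimensional slices of the image. After windowing, each slice is an FRI signal plus a smooth function, so a few coefficients per octave should locate its jump. Three facts turn this observation into a sharp theorem.

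First, the hyperplane at height $K$ is essentially supported on $O(K^{d-1})$ frequencies. Second, although a spatial window mixes infinitely many hyperplanes, neighbouring hyperplanes approximately satisfy an annihilation relation whose order does not grow with the resolution. The missing ones can therefore be filled in by low-rank interpolation, in the spirit of \cite{ye17}. This leaves only a bounded number of hyperplanes to be measured in the highest octave, and it is why no logarithm appears. Third, a jump is stably determined in $L^2$ by decimated data however weak it is, even when its location is not.

The result has limitations. Edges must be separated, so corners and junctions are not covered, and we show that the rate fails if edges may come arbitrarily close to each other. The decoder runs in polynomial time, but we have not tried to make it practical.

Section~\ref{sec:main} states the main results. Section~\ref{sec:structure} develops the three facts above, and Section~\ref{sec:recon} uses them to construct and analyze the sampling scheme. Section~\ref{sec:impl} treats the implementation, and Section~\ref{sec:concl} concludes. The longer proofs are in the Appendix.

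\section{Main Results}\label{sec:main}

\subsection{Notations}

Fix $d\ge2$ and $s>1$, and put $q=\lceil s\rceil$. The $C^s$ norm is the maximum of the sup norms of the derivatives of order at most $q-1$ and of the H\"older seminorms, with exponent $s-q+1$, of those of order $q-1$. For vectors, $|\cdot|$ is the maximum norm, and $\jp{w}=1+|w|$. We write $a\lesssim b$ if $a\le Cb$, where $C$ depends only on $s$, $d$ and the model constant $A$ introduced below.

Let $\Td=\Rd/\Zd$ and $\hat g(\xi)=\int_{\Td^d}g(x)e^{-i2\pi\xi\cdot x}dx$. We split $x=(t,y)\in\Td\times\Td^{d-1}$ and $\xi=(k,\eta)\in\Zd\times\Zd^{d-1}$. The Fourier coefficients of the slices are
\[
g_k(y)=\int_\Td g(t,y)e^{-i2\pi kt}dt .
\]
Fix a smooth even function $\vartheta:\Rd\to[0,1]$ that equals $1$ on $[-1,1]$ and vanishes outside $(-2,2)$. In any number of variables, $P_L$ denotes the filter with frequency response $\prod_j\vartheta(\eta_j/L)$. Its kernel $\Psi_L$ satisfies
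\begin{equation}\label{eq:kernel}
\int|z|^a|\Psi_L(z)|\,dz\le C_aL^{-a},\qquad a\ge0 .
\end{equation}
Note that $P_Lg_k$ is determined by the samples $\hat g(k,\eta)$ with $|\eta|\le2L$.

We denote by $\Ec_r$ the set of sequences $(c_w)_{w\in\Zd}$ that are annihilated by some filter $\prod_{j=1}^r(1-\lambda_jz^{-1})$ with all $|\lambda_j|=1$. Their Hankel matrices have rank at most $r$, and $\Ec_r+\Ec_{r'}\subset\Ec_{r+r'}$.

\subsection{Piecewise Smooth Image Model}

For $A\ge1$, the class $\Fc(s,A)$ consists of the functions $f:\Td^d\to\mathbb C$ with the following property. For every $x_0\in[0,1]^d$ there are functions $F_0,F_1$ and a real function $\phi$, all of $C^s(\Rd^d)$ norm at most $A$, such that
\begin{equation}\label{eq:model}
f=F_0+F_1\one_{\{\phi>0\}}\ \text{ a.e.}\quad\text{and}\quad|\nabla\phi|\ge1/A\qquad\text{on the cube }|x-x_0|\le1/A .
\end{equation}
The set $\{\phi=0\}$ need not meet the cube. For large $A$, the class contains any given $f_0+\sum_{j=1}^Jf_j\one_{O_j}$ in which the $f_j$ are $C^s$ and the boundaries $\partial O_j$ are disjoint closed $C^s$ hypersurfaces. Edges may be flat and may have any topology, and the jump across an edge may fade to zero.

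\subsection{Performance Guarantee for Fourier Compressive Sampling}

\begin{theorem}\label{thm:main}
Let $d\ge2$, $s>1$ and $A\ge1$. There is a constant $C=C(s,d,A)$ such that, for every $m\ge1$, one can explicitly construct a set $\Omega\subset\{\xi\in\Zd^d:|\xi|\le Cm^{1/(d-1)}\}$ with $|\Omega|\le m$ and a decoder with the following property. If $f\in\Fc(s,A)$ and the data $\hat f^\delta$ satisfy $\sum_{\xi\in\Omega}|\hat f^\delta(\xi)-\hat f(\xi)|^2\le\delta^2\le1$, then the output $\tilde f$ satisfies
\begin{equation}\label{eq:main}
\|\tilde f-f\|_{L^2(\Td^d)}\le C\left(m^{-\frac{s}{2(d-1)}}+\sqrt\delta\right).
\end{equation}
The decoder does not use $\delta$. For fixed $s,d,A$, it computes a description of $\tilde f$, and evaluates $\tilde f$ at any point, with a number of operations polynomial in $m$.
\end{theorem}
\begin{proof}
See Sections~\ref{sec:recon} and \ref{sec:impl}.
\end{proof}

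The square root in \eqref{eq:main} reflects the presence of edges. Moving an edge by $\tau$ changes each Fourier coefficient by $O(\tau)$, but it changes the image by about $\sqrt\tau$ in $L^2$.

\subsection{Optimality and the Minimum Separation}

The rate cannot be improved by leaving the Fourier domain. This follows from the antipodal method of DeVore, Howard and Micchelli \cite{devore89}, applied to the usual perturbations of an edge \cite{korostelev93}.

\begin{theorem}\label{thm:lower}
Let $A$ be sufficiently large in terms of $s$ and $d$. For every $L^2$-continuous map $\mathcal M:\Fc(s,A)\to\Rd^m$, there are $f,f'\in\Fc(s,A)$ with $\mathcal M(f)=\mathcal M(f')$ and $\|f-f'\|_2\gtrsim m^{-s/(2(d-1))}$.
\end{theorem}
\begin{proof}
See Appendix~\ref{ap:lower}.
\end{proof}

Hence $\Theta(\varepsilon^{-2(d-1)/s})$ Fourier samples are necessary and sufficient for accuracy $\varepsilon$.

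\begin{remark}\label{rem:lowpass}
Let $K\ge1$ be an integer. In the construction of Appendix~\ref{ap:lower}, take the two edges $t=\pm\frac14K^{-s}\cos(2\pi Ky_1)$. The resulting images have period $1/K$ in $y_1$ and are translates of each other in $y_1$. Their Fourier coefficients therefore agree for $|\xi|<K$, while their distance is of order $K^{-s/2}$. Thus the $O(K^{d-1})$ samples of Theorem~\ref{thm:main} are as informative, in order, as a full cube of $K^d$ samples.
\end{remark}

In \cite{ye17}, the separation of the singularities enters through the incoherence parameter. Here it enters through $A$, and it cannot simply be dropped.

\begin{theorem}\label{thm:sep}
Let $d=2$ and let $A$ be sufficiently large in terms of $s$. For every $\Omega\subset\Zd^2$ with $|\Omega|\le m$, there are images $f,f'$, each a sum of two members of $\Fc(s,A)$, that have the same samples on $\Omega$ and satisfy $\|f-f'\|_2\gtrsim m^{-(s+1)/4}$.
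\end{theorem}
\begin{proof}
See Appendix~\ref{ap:sep}.
\end{proof}

Since $(s+1)/4<s/2$, this is strictly slower than \eqref{eq:rate}.

\section{Annihilating Filter-based Structure of the Fourier Data}\label{sec:structure}

\subsection{Slices as FRI Signals}

We first write the edge locally as a graph.

\begin{lemma}\label{lem:chart}
For each $\epsilon>0$ there are $\rho\in(0,1/8)$ and $A_0\ge1$, depending only on $s,d,A,\epsilon$, with the following property. Let $g\in\Fc(s,A)$, and suppose that its representation \eqref{eq:model} at $x_0$ has $|\partial_i\phi(x_0)|\ge\epsilon$. Then
\begin{equation}\label{eq:chart}
g=F_0+F_1\one_{\{x_i>\gamma\}}\quad\text{a.e. on the cube }|x-x_0|\le2\rho,
\end{equation}
where $\gamma$ is a periodic function of the other $d-1$ variables and $F_0,F_1,\gamma$ have $C^s$ norm at most $A_0$. Over this cube, $|\partial_j\gamma|\le2(|\partial_j\phi(x_0)|+\epsilon)/|\partial_i\phi(x_0)|$ for $j\ne i$.
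\end{lemma}
\begin{proof}
Let $\ell$ be the affine Taylor polynomial of $\phi$ at $x_0$, and let $\omega$ be a fixed bump function equal to $1$ on $[-2,2]^d$. Replace $\phi$ by $\ell+\omega((x-x_0)/\rho)(\phi-\ell)$. For small $\rho$, the gradient of this function is everywhere within $\epsilon/2$ of $\nabla\phi(x_0)$. By the implicit function theorem, its zero set is a global $C^s$ graph with the stated slopes. Cut off the graph function outside the cube and periodize it. If $\partial_i\phi(x_0)<0$, replace $(F_0,F_1)$ by $(F_0+F_1,-F_1)$.
\end{proof}

Suppose now that $x_i=t$. Let $\chi$ be a fixed smooth window supported in $|x-x_0|\le\rho$, and let $u$ be the periodization of $\chi g$, defined at every point by \eqref{eq:chart}. The slice $u(\cdot,y)$ is $C^s$ except at $\gamma(y)$, where its $l$-th derivative has a jump $a_l(y)$. These jumps satisfy $|a_l(y)|\le A_1$ for $l<q$, with $A_1$ depending only on $s$, $A_0$ and $\chi$.

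Let $\Sc$ be the set of all sequences of the form
\begin{equation}\label{eq:sigma}
\sigma_k=e^{-i2\pi k\gamma}\sum_{l=0}^{q-1}\frac{a_l}{(i2\pi k)^{l+1}}\quad(k\ne0),\qquad\sigma_0=0,\qquad\gamma\in\Td,\quad|a_l|\le A_1 .
\end{equation}
These are the Fourier coefficients of combinations of periodic Bernoulli polynomials. Such a combination is a polynomial of degree at most $q$ on the arc $\Td\setminus\{\gamma\}$, and its $l$-th derivative jumps by $a_l$ at $\gamma$. Let $S(\cdot,y)$ be the one with parameters $\gamma(y),a_l(y)$, and let $\sigma(y)\in\Sc$ be its coefficient sequence. Then
\begin{equation}\label{eq:split}
u=S+v,\qquad\|v(\cdot,y)\|_{C^s(\Td)}\lesssim1,\qquad|v_k(y)|\lesssim\jp{k}^{-s}.
\end{equation}
After the spectral weighting by $k^q$, as in \cite{ye17}, $\sigma(y)$ becomes the spectrum of differentiated Diracs at $\gamma(y)$.

\subsection{Low-Rank Structure across Parallel Hyperplanes}

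With $\psi(t)=e^{-i2\pi kt}$, the next lemma says that $u_k$ is essentially band-limited to $|\eta|\lesssim|k|$. We also need it for more general $\psi$.

\begin{lemma}\label{lem:band}
Let $1\le n<d$. Let $\gamma\in C^s(\Rd^n)$ and $F_0,F_1\in C^s(\Rd\times\Rd^n)$ have norms $O(1)$, and let $F_0,F_1$ vanish for $t$ outside an interval of length one. Let $\psi$ be a trigonometric polynomial of degree at most $\Lambda$, where $\Lambda\ge1$, with $|\psi|\le1$. Put
\[
G(y)=\int_\Rd\left(F_0(t,y)+F_1(t,y)\one_{\{t>\gamma(y)\}}\right)\psi(t)\,dt .
\]
If $L\ge1$ and $\Lambda|\nabla\gamma(y)|<L$, then $|G(y)-P_LG(y)|\lesssim(1+\Lambda/L)^qL^{-s}$.
\end{lemma}
\begin{proof}
See Appendix~\ref{ap:band}.
\end{proof}

By \eqref{eq:kernel}, the conclusion persists if $G$ is changed by $O(1)$ at distance $\gtrsim1$ from $y$.

The following lemma is the annihilation relation. It applies to the whole image, without a window, including the places where edges are tangent to the slices.

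\begin{lemma}\label{lem:rank}
Let $\Gamma\ge1$. There are constants $r$ and $C$, depending only on $s,d,A,\Gamma$, with the following property. Let $g\in\Fc(s,A)$ and let $k\ge K\ge4$ be integers. Then there is a function $\mu\ge0$ on $\Td^{d-1}$ with $\int\mu\le CK^{-s}$ such that, for every $y$, some $c\in\Ec_r$ satisfies
\[
|P_{\Gamma K}g_{k+w}(y)-c_w|\le\mu(y)\jp{w}^{q+2}\qquad\text{for all }w\in\Zd .
\]
\end{lemma}
\begin{proof}
See Appendix~\ref{ap:rank}.
\end{proof}

Sequences in $\Ec_r$ can be extended from a few entries with only polynomial loss, however close the zeros of the filter are. This is a classical inequality of Tur\'an type \cite{turan84}.

\begin{lemma}\label{lem:turan}
Every $c\in\Ec_r$ satisfies $|c_w|\le C_r\jp{w}^{r-1}\max_{0\le j<r}|c_j|$ for all $w\in\Zd$.
\end{lemma}
\begin{proof}
For $r=1$, $|c_w|$ is constant. For $r>1$, the sequence $c'_w=c_{w+1}-\lambda_rc_w$ lies in $\Ec_{r-1}$, and $\max_{0\le j<r-1}|c'_j|\le2\max_{0\le j<r}|c_j|$. Since $\big||c_{w+1}|-|c_w|\big|\le|c'_w|$, the claim follows by induction and summation.
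\end{proof}

\subsection{Stable Recovery of a Jump from Decimated Samples}

Let $4\le B<N$ be powers of two, and let $\Kc=\{B,2B,4B,\dots,N\}$. For each $K\in\Kc$, take an integer $1\le W_K\le K/4$. The Fej\'er weights $\kappa_K(w)=(W_K-|w|)/W_K^2$, $|w|<W_K$, sum to one. Put
\[
J_B=\{B,B+1,\dots,2qB\},\qquad J_K=\{K,2K,3K,\dots,2qK\}\quad(K>B),
\]
and $I_K=\{k\in\Zd:\dist(k,J_K)<W_K\}$. For a sequence $e$ indexed by $I_K$, define the seminorm
\begin{equation}\label{eq:seminorm}
\|e\|_K=\max_{k\in J_K}\ \sup_{\tau\in\Td}\ \left|\sum_{|w|<W_K}\kappa_K(w)\left(\frac{k+w}{K}\right)^qe_{k+w}\,e^{i2\pi w\tau}\right| .
\end{equation}
Clearly $\|e\|_K\lesssim\max_{k\in I_K}|e_k|$. The averaging preserves the contribution of a jump at $\tau$ and suppresses that of a smooth function. Our fitting criterion is
\[
\Jc(e)=\|e\|_N+\sum_{K\in\Kc}\min\left\{K\|e\|_K^2,\ 1/K\right\}.
\]
We also apply $\Jc$ to families $e=(e^K)_{K\in\Kc}$, using $e^K$ at scale $K$. It satisfies $\Jc(e+e')\le2\Jc(e)+2\Jc(e')$.

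\begin{lemma}\label{lem:stable}
For all $\sigma,\sigma'\in\Sc$, we have $\sum_{|k|>B}|\sigma_k-\sigma'_k|^2\lesssim\Jc(\sigma-\sigma')$.
\end{lemma}
\begin{proof}
See Appendix~\ref{ap:stable}.
\end{proof}

The sum includes all frequencies beyond the measured band, and no lower bound on the amplitudes is assumed. The smooth part in \eqref{eq:split} is controlled as follows.

\begin{lemma}\label{lem:smooth}
For all $y$ and $K\in\Kc$, we have $\|(v_k(y))_k\|_K\lesssim K^{-s}/W_K$. Moreover, for $M\ge B$,
\[
\sum_{|k|>B,\ |\xi|>M}|\hat v(\xi)|^2\lesssim M^{-2s}+B^{-2s-1}.
\]
\end{lemma}
\begin{proof}
See Appendix~\ref{ap:smooth}.
\end{proof}

\section{Guaranteed Reconstruction of Piecewise Smooth Images}\label{sec:recon}

\subsection{Directions and Windows}

The orientation of the edges is unknown, so we slice in $2d-1$ directions. For integers $|j|\le d-1$, define the unimodular shear
\[
U_j(t,y)=\left(t,\ y+t(j,j^2,\dots,j^{d-1})\right).
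\]
If $f\in\Fc(s,A)$, then $f\circ U_j\in\Fc(s,A')$ for some $A'\lesssim1$, and $\widehat{f\circ U_j}(\xi)=\hat f(U_j^{-T}\xi)$. Any $d$ of the vectors $(1,j,\dots,j^{d-1})$ form an invertible Vandermonde matrix. Hence there is $\epsilon_0=\epsilon_0(d,A)>0$ such that every $\nu\in\Rd^d$ with $|\nu|\ge1/A$ satisfies
\begin{equation}\label{eq:majority}
|\nu\cdot(1,j,\dots,j^{d-1})|\ge\epsilon_0\quad\text{for at least $d$ of the $2d-1$ values of $j$.}
\end{equation}

Take $\rho$ and $A_0$ from Lemma~\ref{lem:chart}, applied with $A'$ and $\epsilon_0$. Fix a finite smooth partition of unity $\{\chi^{(a)}\}$ on $\Td^d$ and points $x^{(a)}$ such that each $\chi^{(a)}\circ U_j$ is supported within distance $\rho$ of $U_j^{-1}x^{(a)}$. Choose $A_1$ large enough for all these windows. Set $\Gamma=(2q+2)A_0$, and take $r$ from Lemma~\ref{lem:rank}, applied with $A'$ and $\Gamma$. All these choices depend only on $s,d,A$.

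Let $\phi$ be the function in the representation \eqref{eq:model} of $f$ at $x^{(a)}$. We call $(a,j)$ \emph{transversal} if the inequality in \eqref{eq:majority} holds for $\nu=\nabla\phi(x^{(a)})$. In that case $g=f\circ U_j$ and $\chi=\chi^{(a)}\circ U_j$ satisfy \eqref{eq:chart} with $x_i=t$, and hence \eqref{eq:split}.

\subsection{Construction of the Sampling Pattern}

Let $B\ge4$ be a power of two, and let $N$ be the smallest power of two with $N\ge B^{2+1/s}$. Put $M=\sqrt N\ge B$ and $K_*=B^{1+2/s}$. For $K\in\Kc$, define
\[
W_K=\left\lceil\tfrac14(K_*/K)^{s/2}\right\rceil,\qquad L_K=\Gamma\sqrt{K\max\{K,K_*\}},\qquad D_K=\left\lceil2r\sqrt{N/K}\right\rceil .
\]
Then $W_K\le W_B=B/4$ and $\Gamma K\le L_K\le\Gamma N$. For $K\ge K_*$ we have $W_K=1$ and $L_K=\Gamma K$. Since $s>1$, the ratio $N/K_*\ge B^{1-1/s}$ grows like a positive power of $N$. Furthermore,
\begin{equation}\label{eq:params}
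\frac{K^{-s}}{W_K}\lesssim L_K^{-s},\qquad\sum_{K\in\Kc}KL_K^{-2s}\le K_*^{-s}\sum_{K\in\Kc}K^{1-s}\lesssim B^{-2s-1}\lesssim N^{-s}.
\end{equation}

The pattern consists of a central region and of truncated hyperplanes at each scale:
\begin{align*}
\Xi&=\{\xi:|\xi|\le M\}\cup\{(k,\eta):|k|\le B,\ |\eta|\le2L_B\},\\
\Omega_0&=\{\xi:\dist(\xi,\Xi)\le B\}\ \cup\ \bigcup_{K\in\Kc}\{(k,\eta):\dist(k,I_K)\le D_K,\ |\eta|\le2L_K\},\\
\Omega&=\bigcup_{|j|\le d-1}U_j^{-T}\Omega_0 .
\end{align*}
Thus the samples of $f$ on $\Omega$ give those of every $f\circ U_j$ on $\Omega_0$.

\begin{lemma}\label{lem:count}
We have $|\Omega|\lesssim N^{d-1}$, and $|\xi|\lesssim N$ for all $\xi\in\Omega$.
\end{lemma}
\begin{proof}
The second claim is immediate. Since $M^d\le N^{d-1}$, $B=4W_B$ and $L_K\lesssim N$, the first follows once $\sum_K(W_K+D_K)L_K\lesssim N$. For $K\ge K_*$ we have $W_K\le D_K$. The remaining terms satisfy
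\begin{align*}
\sum_{K<K_*}W_KL_K&\lesssim K_*^{(s+1)/2}\sum_{K\in\Kc}K^{(1-s)/2}\lesssim B^{2+1/s}\le N,\\
\sum_{K\in\Kc}D_KL_K&\lesssim\sum_{K\in\Kc}\sqrt{N\max\{K,K_*\}}\lesssim N+\sqrt{NK_*}\,\log N\lesssim N.\qedhere
\end{align*}
\end{proof}

\subsection{Interpolation and Recovery of One Patch}

Fix $(a,j)$, and write $g=f\circ U_j$, $\chi=\chi^{(a)}\circ U_j$ and $u=\chi g$. Let $\hat g^\delta$ be the noisy samples of $g$ on $\Omega_0$. For $\dist(n,I_K)\le D_K$, let $G^K_n$ be the trigonometric polynomial $P_{L_K}g_n$ with $\hat g$ replaced by $\hat g^\delta$. The patch is estimated in three steps.

\emph{Step 1 (low-rank interpolation and windowing).} Fix $y$, $K\in\Kc$ and $k\in I_K$. For $|w|\le D_K$, put $\tilde c_w=G^K_{k+w}(y)$. For $|w|>D_K$, put $\tilde c_w=0$ if $K<K_*$. If $K\ge K_*$, put instead $\tilde c_w=c^\star_w$, where $c^\star$ solves
\begin{equation}\label{eq:fit1}
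\min_{c\in\Ec_r}\ \max_{0\le w<2r}|c_w-G^K_{k+w}(y)| .
\end{equation}
Then set $b^K_k(y)=\sum_{w\in\Zd}\chi_{-w}(y)\,\tilde c_w$.

\emph{Step 2 (recovery of the jump).} For each $y$, let $\tilde\sigma(y)$ solve
\begin{equation}\label{eq:fit2}
\min_{\sigma'\in\Sc}\ \Jc(b(y)-\sigma'),
\end{equation}
and let $\tilde S(\cdot,y)$ be the function with Fourier coefficients $\tilde\sigma(y)$.

\emph{Step 3 (synthesis).} Define $\tilde u$ by
\[
\widehat{\tilde u}(\xi)=\begin{cases}\sum_{|\zeta|\le B}\hat\chi(\zeta)\,\hat g^\delta(\xi-\zeta),&\xi\in\Xi,\\0,&\xi\notin\Xi,\ |k|\le B,\\\widehat{\tilde S}(\xi),&\xi\notin\Xi,\ |k|>B.\end{cases}
\]

We allow an error of $N^{-s}$ in each value $G^K_n(y)$ and $b^K_k(y)$, and in each of the two minima. Section~\ref{sec:impl} uses this tolerance to make $\tilde\sigma$ piecewise constant in $y$, so measurability is not an issue.

\begin{theorem}\label{thm:patch}
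If $(a,j)$ is transversal, then $\|\tilde u-u\|_2^2\lesssim N^{-s}+\delta$.
\end{theorem}

\begin{proof}
\emph{Error of Step 1.} Let $\delta_K(y)^2=\sum_n|G^K_n(y)-P_{L_K}g_n(y)|^2$, summed over $\dist(n,I_K)\le D_K$. By Parseval's identity, $\int\delta_K^2\le\delta^2$. We claim that, for $k\in I_K$,
\begin{equation}\label{eq:step1}
|b^K_k(y)-u_k(y)|\lesssim L_K^{-s}+\delta_K(y)+\lambda_K(y),\qquad\text{where }\lambda_K\ge0,\quad\int\lambda_K\lesssim\frac KN\,N^{-s}.
\end{equation}
The tolerances are absorbed because $N^{-s}\lesssim L_K^{-s}$.

We may assume $\chi(\cdot,y)\not\equiv0$. Freeze $y$ in the window, and consider $G(z)=\int\chi(t,y)g(t,z)e^{-i2\pi kt}dt$. For $|z-y|\le\rho$, this function has the form in Lemma~\ref{lem:band}, and $k|\nabla\gamma|\le(2q+1)KA_0<L_K$. Since $G(y)=u_k(y)$, the lemma gives
\begin{equation}\label{eq:frozen}
u_k(y)=\sum_{w\in\Zd}\chi_{-w}(y)\,P_{L_K}g_{k+w}(y)+O(L_K^{-s}).
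\end{equation}
Compare this sum with $b^K_k(y)$. The coefficients $\chi_w(y)$ decay faster than any power of $|w|$, uniformly in $y$. The terms with $|w|\le D_K$ therefore differ by $O(\delta_K(y))$ in total.

If $K<K_*$, then $D_K$ is at least a fixed positive power of $N$. The other terms then sum to $O(N^{-s})$, and \eqref{eq:step1} holds with $\lambda_K=0$.

If $K\ge K_*$, take $\mu=\mu_{K,k}$ and $c$ from Lemma~\ref{lem:rank}. Since $c$ is feasible in \eqref{eq:fit1}, we have $|c^\star_w-c_w|\lesssim\mu(y)+\delta_K(y)+N^{-s}$ for $0\le w<2r$. Lemma~\ref{lem:turan}, applied to $c^\star-c\in\Ec_{2r}$, then yields
\[
|c^\star_w-P_{L_K}g_{k+w}(y)|\lesssim\jp{w}^{2r+q+2}\left(\mu(y)+\delta_K(y)+N^{-s}\right),\qquad w\in\Zd .
\]
Moreover, $\sum_{|w|>D_K}|\chi_{-w}(y)|\jp{w}^{2r+q+2}\lesssim D_K^{-2s-2}\le(K/N)^{s+1}$. Here $I_K=J_K$ has $2q$ elements, so \eqref{eq:step1} holds with $\lambda_K=(K/N)^{s+1}\sum_{k\in J_K}\mu_{K,k}$.

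\emph{Error of Step 2.} Recall that $u_k=\sigma_k+v_k$. By \eqref{eq:step1}, Lemma~\ref{lem:smooth} and \eqref{eq:params},
\[
\|b^K(y)-\sigma(y)\|_K\lesssim L_K^{-s}+\delta_K(y)+\lambda_K(y).
\]
Using $\min\{K\lambda^2,1/K\}\le\lambda$, and summing geometric series over the dyadic $K$, we obtain
\[
\int\Jc(b(y)-\sigma(y))\,dy\lesssim N^{-s}+\delta+\sum_{K\in\Kc}\left(KL_K^{-2s}+\int\lambda_K+\min\{K\delta^2,1/K\}\right)\lesssim N^{-s}+\delta .
\]
Since $\sigma(y)$ is feasible in \eqref{eq:fit2}, we have $\Jc(\tilde\sigma(y)-\sigma(y))\le4\Jc(b(y)-\sigma(y))+2N^{-s}$. Lemma~\ref{lem:stable} and Parseval's identity now give
\begin{equation}\label{eq:step2}
\sum_{\xi:\,|k|>B}|\widehat{\tilde S}(\xi)-\hat S(\xi)|^2=\int\sum_{|k|>B}|\tilde\sigma_k(y)-\sigma_k(y)|^2dy\lesssim N^{-s}+\delta .
\end{equation}

\emph{Error of Step 3.} On $\Xi$, Young's inequality bounds the $\ell_2$ error by
\[
\delta\sum_\zeta|\hat\chi(\zeta)|+\|g\|_2\sum_{|\zeta|>B}|\hat\chi(\zeta)|\lesssim\delta+N^{-s}.
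\]
If $\xi\notin\Xi$ and $|k|\le B$, then $|\eta|>2L_B$. By Lemma~\ref{lem:band} and \eqref{eq:params}, the squared error on these frequencies is at most
\[
\sum_{|k|\le B}\|u_k-P_{L_B}u_k\|_2^2\lesssim BL_B^{-2s}\lesssim N^{-s}.
\]
On the remaining frequencies, $|k|>B$ and $|\xi|>M$, and the error equals $\widehat{\tilde S}-\hat S-\hat v$. Its squared norm is $O(N^{-s}+\delta)$ by \eqref{eq:step2} and Lemma~\ref{lem:smooth}.
\end{proof}

\subsection{Recovery of the Image}

We can now prove \eqref{eq:main}. Choose the largest $B$ for which the bound of Lemma~\ref{lem:count} guarantees $|\Omega|\le m$. Doubling $B$ multiplies $N$ by at most $8$, so $N$ is comparable to $m^{1/(d-1)}$. If no such $B$ exists, then $m\lesssim1$ and we may output zero.

Run Steps 1--3 for every $(a,j)$, and put $\tilde f_{a,j}=\tilde u\circ U_j^{-1}$. Let $\tilde f_a$ be the pointwise median of the $\tilde f_{a,j}$ over $j$, taken separately for real and imaginary parts. The output is $\tilde f=\sum_a\tilde f_a$.

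By \eqref{eq:majority}, a strict majority of the $j$ are transversal. Each median thus lies between two values that come from transversal directions, and so
\[
|\tilde f_a-\chi^{(a)}f|^2\le\sum_{j:\ (a,j)\text{ transversal}}|\tilde f_{a,j}-\chi^{(a)}f|^2
\]
pointwise. Integrating, applying Theorem~\ref{thm:patch} and summing over the $O(1)$ windows gives
\[
\|\tilde f-f\|_2^2\lesssim N^{-s}+\delta\lesssim m^{-s/(d-1)}+\delta .
\]

\section{Algorithm Implementation}\label{sec:impl}

It remains to bound the number of operations. The $G^K_n$ are trigonometric polynomials of degree $O(N)$ and size $N^{O(1)}$. Comparison with $c=0$ in \eqref{eq:fit1} and Lemma~\ref{lem:turan} give $|\tilde c_w|\le N^{O(1)}\jp{w}^r$. We therefore stay within the tolerance $N^{-s}$ if we round $y$ to a grid of spacing $N^{-C}$, compute the Fourier coefficients of the windows by quadrature to accuracy $N^{-C}$, and truncate the sum over $w$ at a fixed power of $N$. Steps 1 and 2 are then run at polynomially many points $y$.

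Problem \eqref{eq:fit1} is parametrized by $r$ zeros on the unit circle and $r$ initial values of size $N^{O(1)}$. Problem \eqref{eq:fit2} is parametrized by one location and $q$ bounded amplitudes. In both, the number of parameters is independent of $N$, and the objective is Lipschitz with constant $N^{O(1)}$. The same holds for the supremum over $\tau$ in \eqref{eq:seminorm}. A search over a grid of polynomial size thus reaches the required accuracy.

Since $\tilde\sigma(y)$ is constant on the grid cells, each $\widehat{\tilde S}(\xi)$ is an explicit finite sum. The function $\tilde u$ equals
\[
\tilde S(t,y)-\sum_{|k|\le B}\tilde\sigma_k(y)e^{i2\pi kt}
\]
plus a trigonometric polynomial with spectrum in $\Xi$. It can therefore be stored and evaluated in polynomial time, and so can $\tilde f$. This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusion}\label{sec:concl}

For piecewise smooth images with separated edges, Fourier samples are as efficient as any continuous measurements, up to a constant factor, in every dimension $d\ge2$ and for every smoothness $s>1$. The optimal rate is attained by an explicit pattern and by the two-stage strategy advocated in \cite{ye17}: low-rank interpolation in the Fourier domain, followed by recovery of the singularities. Two questions remain open. One is to determine the optimal rate when edges meet transversally at corners and junctions, which Theorem~\ref{thm:sep} does not address. The other is to replace the grid searches by fast Prony-type solvers with constants suitable for MRI.

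\appendix

\subsection{Proof of Lemma~\ref{lem:band}}\label{ap:band}

After translating both variables, we may assume $y=0$ and $\gamma(0)=0$. Then
\[
G(z)=G_1(z)-\int_0^{\gamma(z)}F_1(t,z)\psi(t)\,dt,
\]
where $G_1(z)=\int(F_0+F_1\one_{\{t>0\}})\psi\,dt$ has $C^s$ norm $O(1)$. Consider the Taylor polynomials of degree $q-1$ at the origin. Denote them by $T_1$ for $G_1$, by $T$ for $F_1$, and by $\ell+\ell_2$ for $\gamma$, where $\ell(z)=\nabla\gamma(0)\cdot z$ and $\ell_2$ has only terms of degree at least two. Put
\[
H(\tau,z)=\int_0^\tau T(t,z)\psi(t)\,dt,\qquad G_0(z)=T_1(z)-\sum_{j=0}^{q-1}\frac{\ell_2(z)^j}{j!}\,(\partial_\tau^jH)(\ell(z),z).
\]
Bernstein's inequality gives $|\partial_\tau^jH|\lesssim\Lambda^q(1+|\tau|+|z|)^q$ for $0\le j\le q$.

Let $|z|\le1$. On the range of integration, $|F_1-T|\lesssim|z|^s$. Also $|\gamma-\ell-\ell_2|\lesssim|z|^s$, and $\partial_\tau H=T\psi$ is $O(1)$ on bounded sets. Hence
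\[
G(z)=T_1(z)-H(\ell(z)+\ell_2(z),z)+O(|z|^s).
\]
Taylor's formula in $\tau$ now gives $|G-G_0|\lesssim|z|^s+\Lambda^q|z|^{2q}$. For $|z|>1$, $G$ is bounded and $|G_0|\lesssim\Lambda^q|z|^C$. Thus, for all $z$,
\begin{equation}\label{eq:G0}
|G(z)-G_0(z)|\lesssim|z|^s+\Lambda^q|z|^{2q}\jp{z}^C .
\end{equation}

The function $H$ is a sum of polynomials in $(\tau,z)$ multiplied by $e^{i2\pi k\tau}$, with integers $|k|\le\Lambda$. So $G_0$ is a sum of polynomials multiplied by $e^{i2\pi k\ell(z)}$. Its spectrum lies in the finite set $\{k\nabla\gamma(0):|k|\le\Lambda\}$, near which the response of $P_L$ equals one. Therefore $P_LG_0(0)=G_0(0)=G(0)$. By \eqref{eq:G0} and \eqref{eq:kernel},
\[
|P_LG(0)-G(0)|=|P_L(G-G_0)(0)|\lesssim L^{-s}+\Lambda^qL^{-2q}.
\]
Since $q\ge s$, the lemma follows.

\subsection{Proof of Lemma~\ref{lem:rank}}\label{ap:rank}

Constants may depend on $\Gamma$ in this proof. Put $L=\Gamma K$ and $\epsilon=1/(40A\Gamma)$, and take $\rho$ from Lemma~\ref{lem:chart}. A fixed smooth partition of unity splits $g$ into $O(1)$ pieces $h$, each supported within distance $\rho$ of some point $x_0$. Since $\Ec_r+\Ec_{r'}\subset\Ec_{r+r'}$, it suffices to prove the claim for one piece, with $r=q$.

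\textbf{Case 1:} $|\partial_t\phi(x_0)|\ge\epsilon$. Then \eqref{eq:split} applies to $h$. For integers $|w|\le K/2$, it gives
\[
P_Lh_{k+w}(y)=e^{-i2\pi w\gamma(y)}\,\Theta(w)+O(K^{-s}),
\]
where
\[
\Theta(w)=\int_{\Rd^{d-1}}\Psi_L(y-z)\,e^{-i2\pi k\gamma(z)}\,e^{-i2\pi w(\gamma(z)-\gamma(y))}\sum_{l<q}\frac{a_l(z)}{(i2\pi(k+w))^{l+1}}\,dz .
\]
Regard $w$ as a real variable. Each derivative in $w$ contributes a factor $O(K^{-1}+|z-y|)$. By \eqref{eq:kernel}, $|\Theta^{(j)}(w)|\lesssim K^{-1-j}$ for $j\le q$ and $|w|\le K/2$.

Let $\Theta_0$ be the Taylor polynomial of $\Theta$ of degree $q-1$ at zero. Then $c_w=e^{-i2\pi w\gamma(y)}\Theta_0(w)$ belongs to $\Ec_q$. For $|w|\le K/2$, it differs from $P_Lh_{k+w}(y)$ by $O(K^{-s}+K^{-1-q}|w|^q)$. For $|w|>K/2$, both quantities are $O((|w|/K)^q)$. The claim holds with a constant function $\mu\lesssim K^{-s}$.

\textbf{Case 2:} $|\partial_t\phi(x_0)|<\epsilon$. Then $|\partial_{y_i}\phi(x_0)|\ge1/A$ for some $i$. By Lemma~\ref{lem:chart}, the edge is a graph $y_i=\gamma$, with $|\partial_t\gamma|\le4\epsilon A=1/(10\Gamma)$ over the cube of radius $2\rho$. We claim that
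\begin{equation}\label{eq:tangent}
\|P_Lh_n\|_{L^1(\Td^{d-1})}\lesssim K^{-s}\qquad\text{for }|n|\ge K/2 .
\end{equation}

The filter $P_L$ is a product of one-dimensional filters, each bounded on $L^1$. We may therefore keep only the filter in $y_i$ and fix the other coordinates of $y$. By duality, it is enough to bound
\[
\int_\Rd G(t)e^{-i2\pi nt}dt,\qquad G(t)=\int h(t,y)\psi(y_i)\,dy_i,
\]
where $\psi=P_L\beta$ for a periodic function $\beta$ with $|\beta|\le1$. Here $h$ is regarded as a compactly supported function on $\Rd^d$. The trigonometric polynomial $\psi$ has degree at most $2L$ and size $O(1)$.

Since $|n|\ge K/2$, we can replace $G$ by $G-P_{K/4}G$ in the integral. Apply Lemma~\ref{lem:band} with $y_i$ as the integration variable, $t$ as the parameter and $K/4$ as the bandwidth. Let $t_0$ be the first coordinate of $x_0$. For $|t-t_0|\le2\rho$ we have $2L|\partial_t\gamma|\le K/5<K/4$, so $|G-P_{K/4}G|\lesssim K^{-s}$ there. As $G$ is supported in $|t-t_0|\le\rho$, \eqref{eq:kernel} shows that $P_{K/4}G$ has $L^1$ norm $O(K^{-s})$ on $|t-t_0|>2\rho$. This proves \eqref{eq:tangent}.

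Together with the trivial bound $O(1)$ for $|w|>K/2$, we get $\|P_Lh_{k+w}\|_1\lesssim K^{-s}\jp{w}^q$ for all $w$. The claim holds with $c=0$ and $\mu(y)=\sum_w\jp{w}^{-q-2}|P_Lh_{k+w}(y)|$.

\subsection{Proof of Lemma~\ref{lem:stable}}\label{ap:stable}

Let $e=\sigma-\sigma'$, and let $a_l,a'_l$ be the two sets of amplitudes. By symmetry, we may take the locations to be real numbers $\gamma$ and $\gamma'=\gamma+\Delta$ with $0\le\Delta\le1/2$. Formula \eqref{eq:sigma} extends $e$ to real $k\ne0$, and
\[
k^qe_k=p_1(k)e^{-i2\pi k\gamma}-p_2(k)e^{-i2\pi k\gamma'}
\]
with polynomials $p_1,p_2$ of degree less than $q$. Since the amplitudes are bounded,
\begin{equation}\label{eq:trivial}
\sum_{|k|>K}|e_k|^2\lesssim1/K,\qquad\|e\|_K\lesssim1/K .
\end{equation}
We prove three estimates.

\emph{(i) If $K\in\Kc$ and $K\Delta\le1/2$, then $|e_k|\lesssim\|e\|_K$ for $K\le|k|\le2K$.}

Put $\theta=2\pi K\Delta\in[0,\pi]$ and
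\[
Z(\nu)=K^{-q}\left(p_1(K\nu)-p_2(K\nu)e^{-i\theta\nu}\right)=\nu^q\,e_{K\nu}\,e^{i2\pi K\nu\gamma}.
\]
Then $Z$ lies in the solution space $V_\theta$ of $\partial^q(\partial+i\theta)^qZ=0$. Identify $V_\theta$ with $\mathbb C^{2q}$ through the derivatives of order less than $2q$ at zero, and let $\|Z\|$ be the resulting norm. Solutions depend continuously on these initial values and on $\theta$, including at $\theta=0$.

Let $\bar Z(\nu)=\sum_w\kappa_K(w)Z(\nu+w/K)$. Taking $\tau=\gamma$ in \eqref{eq:seminorm} gives $|\bar Z(j)|\le\|e\|_K$ for $j=1,\dots,2q$.

An element of $V_\theta$ that vanishes at $1,\dots,2q$ is zero. For $\theta=0$, it is a polynomial of degree less than $2q$. For $0<\theta\le\pi$, its restriction to $\Zd$ lies in $\Ec_{2q}$ and hence vanishes, and $e^{-i\theta}\ne1$ forces both polynomial factors to vanish. By compactness of $[0,\pi]$, we conclude that $\|\bar Z\|\lesssim\|e\|_K$.

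The map $Z\mapsto\bar Z$ on $V_\theta$ has norm $O(1)$. Its eigenvalues are $1$ and $\sum_w\kappa_K(w)\cos(\theta w/K)$, and the latter is at least $\cos(\pi/4)$ because $W_K\le K/4$. By Cramer's rule, its inverse has norm $O(1)$. Therefore
\begin{equation}\label{eq:Z}
\|Z\|\lesssim\|e\|_K .
\end{equation}
This bounds $Z$ on $[-2,2]$ and proves (i).

\emph{(ii) Let $K\in\Kc$, and let $R\le K$ be a positive integer with $1/4\le R\Delta\le1/2$. If $R=K$ or $K=B$, then $|e_k|\lesssim\|e\|_KK/|k|$ for all $|k|\ge K$.}

Let $\bar p_1(k)=\sum_w\kappa_K(w)p_1(k+w)$. Taking $\tau=\gamma$ in \eqref{eq:seminorm} gives
\[
|\bar p_1(k)e^{i2\pi k\Delta}-p_3(k)|\le K^q\|e\|_K,\qquad k\in J_K,
\]
for some polynomial $p_3$ of degree less than $q$. The $q$-th forward difference with step $R$ annihilates $p_3$. At $k=K,2K,\dots,qK$, this difference uses only points of $J_K$. Write $\lambda=e^{i2\pi R\Delta}$, and let $T_R$ be the shift by $R$. It follows that the polynomial $(\lambda T_R-1)^q\bar p_1$ is $O(K^q\|e\|_K)$ at these $q$ points. Its coefficients in the basis $\{(k/K)^l\}_{l<q}$ obey the same bound.

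In this basis, the map $p_1\mapsto(\lambda T_R-1)^q\bar p_1$ is triangular with entries $O(1)$. Its diagonal entries equal $(\lambda-1)^q$, and $|\lambda-1|\ge\sqrt2$. Thus the coefficients of $p_1$ are also $O(K^q\|e\|_K)$, which gives $|\sigma_k|\lesssim\|e\|_KK/|k|$ for $|k|\ge K$. The same argument with $\tau=\gamma'$ bounds $\sigma'_k$.

\emph{(iii) If $N\Delta\le1/2$, then $\sum_{|k|>N}|e_k|^2\lesssim\|e\|_N$.}

Let $Q(t)=\sum_{l<q}a_l(t-\gamma)^l/l!$ and $\beta_l=Q^{(l)}(\gamma')-a'_l$. Integration by parts gives
\begin{equation}\label{eq:sliver}
e_k=\int_\gamma^{\gamma'}Q(t)e^{-i2\pi kt}dt+e^{-i2\pi k\gamma'}\sum_{l<q}\frac{\beta_l}{(i2\pi k)^{l+1}} .
\end{equation}
With $K=N$ in (i), this reads
\[
e^{i\theta\nu}Z(\nu)=\sum_{l<q}\frac{\beta_l\,\nu^{q-1-l}}{(i2\pi N)^{l+1}}+\nu^q\int_\gamma^{\gamma'}Q(t)e^{i2\pi N\nu(\gamma'-t)}dt .
\]
By \eqref{eq:Z}, the Taylor coefficients of order less than $2q$ of the left-hand side are $O(\|e\|_N)$. On the right, the first term supplies the orders below $q$ and the second supplies the rest. Hence, for $l<q$,
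\[
|\beta_l|\lesssim N^{l+1}\|e\|_N,\qquad\left|\int_\gamma^{\gamma'}Q(t)(\gamma'-t)^l\,dt\right|\lesssim\|e\|_N .
\]
The complex conjugate of $Q$ is a combination of the $(\gamma'-t)^l$, $l<q$, with coefficients $O(1)$. Therefore $\int_\gamma^{\gamma'}|Q|^2\lesssim\|e\|_N$. By Parseval's identity, this bounds the total energy of the first term in \eqref{eq:sliver}. The second term is $O(\|e\|_NN/|k|)$ for $|k|>N$. Its energy there is $O(N\|e\|_N^2)$, which is $O(\|e\|_N)$ by \eqref{eq:trivial}. This proves (iii).

It remains to combine the estimates. By \eqref{eq:trivial}, estimate (i) bounds the energy of $e$ on $K<|k|\le2K$ by a constant times $\min\{K\|e\|_K^2,1/K\}$. Estimate (ii) gives the same bound for the energy on all of $|k|>K$. If $N\Delta\le1/2$, use (i) for all $K<N$, and then (iii). Otherwise, let $R$ be the power of two with $1/4<R\Delta\le1/2$, so that $1\le R<N$. Use (i) for the scales $B\le K<R$, and (ii) at $K=\max\{R,B\}$.

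\subsection{Proof of Lemma~\ref{lem:smooth}}\label{ap:smooth}

Fix $y$ and $k\in J_K$. By Jackson's theorem, $v(\cdot,y)$ is within $O(K^{-s})$ of a trigonometric polynomial of degree at most $K/2$. Subtracting this polynomial does not change the coefficients indexed by $I_K$. The function
\[
T(\tau)=\sum_w\kappa_K(w)v_{k+w}(y)e^{i2\pi(k+w)\tau}
\]
is thus the convolution of a function of size $O(K^{-s})$ with a modulated Fej\'er kernel, whose $L^1$ norm is $\kappa_K(0)=1/W_K$. The sum in \eqref{eq:seminorm} has modulus $|T^{(q)}(\tau)|/(2\pi K)^q$. Bernstein's inequality gives the first claim.

For the second claim, let $\Delta_\tau$ be the difference in $t$ with step $0<\tau\le1/B$. Let $\Delta_{i,h}$ be the difference in the $i$-th coordinate of $x$ with step $0<h\le1/M$. Put $V=\Delta_{i,h}^q\Delta_\tau^{q+1}v$. By \eqref{eq:split}, $|V|\lesssim B^{-s}$ everywhere.

The points within distance $(2q+2)/B$ of the graph of $\gamma$ in $\Td^d$ form a set of measure $O(1/B)$. Around any other point, $u$ is $C^s$ on a cube that contains all the points used by the differences. On that cube, $S$ is a polynomial of degree at most $q$ in $t$, so $\Delta_\tau^{q+1}$ annihilates it. At such a point, therefore, $V=\Delta_\tau^{q+1}\Delta_{i,h}^qu=O(M^{-s})$. By Parseval's identity,
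\[
\sum_\xi|e^{i2\pi\xi_ih}-1|^{2q}\,|e^{i2\pi k\tau}-1|^{2q+2}\,|\hat v(\xi)|^2\lesssim M^{-2s}+B^{-2s-1}.
\]
Average over $h$ and $\tau$. The averaged weight is $\gtrsim1$ whenever $|\xi_i|>M$ and $|k|>B$. Summing over $i$ completes the proof.

\subsection{Proof of Theorem~\ref{thm:lower}}\label{ap:lower}

Fix a smooth function $\omega$ supported in $(-1/2,1/2)$ and equal to one on $[-1/4,1/4]$. For $\gamma:\Td^{d-1}\to[-1/4,1/4]$, let $f_\gamma(t,y)=\omega(t)\one_{\{t>\gamma(y)\}}$ for $|t|\le1/2$. If $\|\gamma\|_{C^s}$ is bounded in terms of $s$ and $d$, then $f_\gamma\in\Fc(s,A)$ for large $A$. Also $\|f_\gamma-f_{\gamma'}\|_2^2=\int|\gamma-\gamma'|$.

Choose $2m$ disjoint cubes in $\Td^{d-1}$ whose side $h$ is comparable to $m^{-1/(d-1)}$. Let $\psi_1,\dots,\psi_{2m}$ be copies of a fixed bump function of height $1/4$, rescaled to these cubes. For $\theta\in[-1,1]^{2m}$, the edge $\gamma_\theta=h^s\sum_j\theta_j\psi_j$ has bounded $C^s$ norm.

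For a unit vector $\alpha\in\Rd^{m+1}$, let $p_\alpha(j)=\sum_{i=0}^m\alpha_ij^i$. At least $m$ of the numbers $p_\alpha(1),\dots,p_\alpha(2m)$ are nonzero. By compactness, the $m$-th largest of their moduli is at least some $\kappa>0$ independent of $\alpha$. Let $\theta_j(\alpha)$ be $p_\alpha(j)/\kappa$ clipped to $[-1,1]$. Then $\theta(\alpha)$ is continuous and odd, and at least $m$ of its entries are $\pm1$.

By the Borsuk--Ulam theorem, there is an $\alpha$ for which $f_\gamma$ and $f_{-\gamma}$ have the same measurements, where $\gamma=\gamma_{\theta(\alpha)}$. Their squared distance is $2\int|\gamma|\gtrsim mh^{s+d-1}\gtrsim m^{-s/(d-1)}$.

\subsection{Proof of Theorem~\ref{thm:sep}}\label{ap:sep}

Let $\omega$ be a smooth bump function supported in $(-1/2,1/2)^2$ and equal to one near the origin. For a Euclidean unit vector $\theta$ and a small $\epsilon>0$, let
\[
g_+=\omega\one_{\{0<x\cdot\theta<\epsilon\}},\qquad g_-=\omega\one_{\{-\epsilon<x\cdot\theta<0\}},\qquad g=g_+-g_- .
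\]
Clearly $|\hat g(\xi)|\lesssim\epsilon$. Integrate first along the perpendicular direction $\theta^\perp$, in which $g$ is smooth, and then use the cancellation between the two strips. This gives
\[
|\hat g(\xi)|\lesssim\epsilon^2\jp{\xi}\jp{\xi\cdot\theta^\perp}^{-s-1}.
\]
Consequently, $T(x)=\sum_{\xi\in\Omega}\hat g(\xi)e^{i2\pi\xi\cdot x}$ satisfies
\[
\|T\|_{C^s}\lesssim\sum_{\xi\in\Omega}\jp{\xi}^s|\hat g(\xi)|\lesssim\epsilon^2\Big(1+\sum_{\xi\in\Omega\setminus\{0\}}|\sin\angle(\xi,\theta)|^{-s-1}\Big).
\]
The directions $\theta$ for which one of these sines has modulus below $1/(4m)$ make up at most a quarter of the circle. Over the remaining directions, the last sum has average $O(m^{s+1})$. We can therefore choose $\theta$, and $\epsilon=c\,m^{-(s+1)/2}$ with a small constant $c$, so that $\|T\|_{C^s}\le1$.

Each of $f=g_+$ and $f'=g_-+T$ is a sum of two members of $\Fc(s,A)$, and the two images have the same samples on $\Omega$. Finally, $\|g\|_2^2\gtrsim\epsilon$ and $\|T\|_2^2\lesssim m\epsilon^2\le c\epsilon$. For small $c$, it follows that $\|f-f'\|_2^2=\|g\|_2^2-\|T\|_2^2\gtrsim\epsilon$.

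\begin{thebibliography}{99}

\bibitem{donoho06} D.~L. Donoho, ``Compressed sensing,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~4, 2006.

\bibitem{crt06} E.~J. Cand\`es, J.~Romberg, and T.~Tao, ``Robust uncertainty principles: Exact signal reconstruction from highly incomplete frequency information,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~2, 2006.

\bibitem{vetterli02} M.~Vetterli, P.~Marziliano, and T.~Blu, ``Sampling signals with finite rate of innovation,'' \emph{IEEE Trans. Signal Process.}, vol.~50, no.~6, 2002.

\bibitem{chen14} Y.~Chen and Y.~Chi, ``Robust spectral compressed sensing via structured matrix completion,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~10, 2014.

\bibitem{ye17} J.~C. Ye, J.~M. Kim, K.~H. Jin, and K.~Lee, ``Compressive sampling using annihilating filter-based low-rank interpolation,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~2, 2017; arXiv:1511.08975.

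\bibitem{pan14} H.~Pan, T.~Blu, and P.~L. Dragotti, ``Sampling curves with finite rate of innovation,'' \emph{IEEE Trans. Signal Process.}, vol.~62, no.~2, 2014.

\bibitem{ongie16} G.~Ongie and M.~Jacob, ``Off-the-grid recovery of piecewise constant images from few Fourier samples,'' \emph{SIAM J. Imaging Sci.}, vol.~9, no.~3, 2016; arXiv:1510.00384.

\bibitem{ongie18} G.~Ongie, S.~Biswas, and M.~Jacob, ``Convex recovery of continuous domain piecewise constant images from nonuniform Fourier samples,'' \emph{IEEE Trans. Signal Process.}, vol.~66, no.~1, 2018; arXiv:1703.01405.

\bibitem{korostelev93} A.~P. Korostelev and A.~B. Tsybakov, \emph{Minimax Theory of Image Reconstruction}. Springer, 1993.

\bibitem{donoho01} D.~L. Donoho, ``Sparse components of images and optimal atomic decompositions,'' \emph{Constr. Approx.}, vol.~17, 2001.

\bibitem{lepennec05} E.~Le~Pennec and S.~Mallat, ``Sparse geometric image representations with bandelets,'' \emph{IEEE Trans. Image Process.}, vol.~14, no.~4, 2005.

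\bibitem{surflets09} V.~Chandrasekaran, M.~B. Wakin, D.~Baron, and R.~G. Baraniuk, ``Representation and compression of multidimensional piecewise functions using surflets,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~1, 2009.

\bibitem{candes04} E.~J. Cand\`es and D.~L. Donoho, ``New tight frames of curvelets and optimal representations of objects with piecewise $C^2$ singularities,'' \emph{Comm. Pure Appl. Math.}, vol.~57, 2004.

\bibitem{kutyniok18} G.~Kutyniok and W.-Q Lim, ``Optimal compressive imaging of Fourier data,'' \emph{SIAM J. Imaging Sci.}, vol.~11, no.~1, 2018; arXiv:1510.05029.

\bibitem{peyre10} G.~Peyr\'e, ``Best basis compressed sensing,'' \emph{IEEE Trans. Signal Process.}, vol.~58, no.~5, 2010.

\bibitem{adcock22} B.~Adcock, S.~Brugiapaglia, and M.~King-Roskamp, ``Do log factors matter? On optimal wavelet approximation and the foundations of compressed sensing,'' \emph{Found. Comput. Math.}, vol.~22, 2022; arXiv:1905.10028.

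\bibitem{eckhoff95} K.~S. Eckhoff, ``Accurate reconstructions of functions of finite regularity from truncated Fourier series expansions,'' \emph{Math. Comp.}, vol.~64, 1995.

\bibitem{batenkov15} D.~Batenkov, ``Complete algebraic reconstruction of piecewise-smooth functions from Fourier data,'' \emph{Math. Comp.}, vol.~84, 2015; arXiv:1211.0680.

\bibitem{levinov25} M.~Levinov, Y.~Yomdin, and D.~Batenkov, ``Algebraic reconstruction of piecewise-smooth functions of two variables from Fourier data,'' arXiv:2503.02254, 2025.

\bibitem{devore89} R.~A. DeVore, R.~Howard, and C.~Micchelli, ``Optimal nonlinear approximation,'' \emph{Manuscripta Math.}, vol.~63, 1989.

\bibitem{turan84} P.~Tur\'an, \emph{On a New Method of Analysis and Its Applications}. Wiley, 1984.

\end{thebibliography}

\end{document}
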